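\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]%
{\begin{trivlist}\item[\hspace*{\labelsep}{\it #1.\/}]}%
{\hfill$\Box$\end{trivlist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}
\begin{document}

\title{\bf Multidimensional Online Bin Packing:\\ A Lower Bound above 2 for Rectangles\\ and the Exact Growth Rate with Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic competitive ratio of two-dimensional online bin packing is known to lie between 1.91 and 2.5545, and the lower end of this range has barely moved since 1996. In $d$ dimensions, the published bounds are a constant from below and about $1.691^d$ from above, whether or not items may be rotated. We prove two results. Every deterministic online algorithm for rectangles has ratio at least $595/288>2.065$. When items may be rotated by right angles, the optimal ratio in $d$ dimensions is $(3/2)^d$ up to a factor polynomial in $d$, for deterministic and randomized algorithms alike. This determines the exponential growth rate of the problem with rotations.

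Both lower bounds use side lengths close to $1/2$, chosen so that a few items spoil the space that an algorithm reserves for later arrivals. The matching algorithm rounds the sides to 40 lengths and packs each rounded shape separately, in many orientations at once. The proofs need no computer assistance.
\end{abstract}

\section{Introduction}
An item in $d$-dimensional bin packing is a box with sides $x_1,\dots,x_d\in(0,1]$, and a bin is a unit cube. Items are placed parallel to the axes with disjoint interiors, and the number of bins is to be minimized. An online algorithm fixes the bin and the position of each item before it sees the next one. In the {\em oriented} problem, side $x_i$ must lie along axis $i$. In the problem {\em with rotations}, the sides of each item may be permuted, both by the algorithm and in the optimal packing.

\paragraph{\bf Asymptotic competitive ratio}
Write $A(L)$ for the number of bins that algorithm $A$ uses on a list $L$, and $\OPT(L)$ for the minimum number. The ratio of $A$ is
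\[
R_A^{\infty}=\limsup_{k\to\infty}\ \sup\{A(L)/k \mid \OPT(L)=k\}.
\]
If $A$ is randomized, $A(L)$ is replaced by its expectation.

\paragraph{\bf Previous work}
In one dimension, the Harmonic algorithm of Lee and Lee~\cite{LL85} approaches the ratio $T_\infty\approx1.691$. The optimal ratio lies between 1.5427 and 1.5783~\cite{BBDEL21,BBDEL18}.

For oriented rectangles, Coppersmith and Raghavan~\cite{CR89} obtained the ratio 3.25. Later improvements include $T_\infty^2$ by Csirik and van Vliet~\cite{CV93} and 2.66013 by Seiden and van Stee~\cite{SS03}. The best published bound is 2.5545, due to Han, Chin, Ting, Zhang and Zhang~\cite{HCTZZ11}. On the other side, the lower bound of 1.6 by Galambos~\cite{Gal91} was raised several times~\cite{GvV94,Vliet95,BHSVW17}, and 1.907 was announced in 1996~\cite{BvVW96}. The present record is Epstein's 1.91~\cite{Eps19}. These constructions present a prefix of one fixed sequence of batches.

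In $d$ dimensions, harmonic algorithms approach the ratio $T_\infty^d$. For oriented items this is optimal among algorithms that keep a bounded number of bins open~\cite{CV93,ES05}. We know of no published lower bound for unrestricted algorithms that tends to infinity with $d$. Online packing with rotations was studied in the plane by Fujita and Hada~\cite{FH02} and by Epstein~\cite{Eps10}. For general $d$, the best published base is $T_\infty$ even offline: Sharma~\cite{Sha21} extended Caprara's approximation ratio $T_\infty^{d-1}$~\cite{Cap08} to rotatable items.

\paragraph{\bf Our contributions}
Our first result concerns the problem studied in~\cite{HCTZZ11}. It removes almost a quarter of the gap between 1.91 and 2.5545.

\begin{theorem}\label{th:2d}
Every deterministic online algorithm $A$ for packing oriented rectangles has $R_A^\infty\ge 595/288>2.065$.
\end{theorem}

Our second result gives the exact base of the exponential growth when rotations are allowed.

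\begin{theorem}\label{th:rot}
Let $d\ge2$, and consider $d$-dimensional online bin packing with rotations.
\begin{itemize}
\item[(a)] Every algorithm $A$, deterministic or randomized, has $R_A^\infty\ge d^{-2}\,(3/2)^{d-1}$.
\item[(b)] There is a deterministic algorithm $A$ with $R_A^\infty\le (d+1)^{80}\,(3/2)^{d}$.
\end{itemize}
\end{theorem}

Thus the $d$-th root of the optimal ratio tends to $3/2$. For large $d$, part (b) also improves the offline bound of~\cite{Sha21}. The limit $3/2$ is smaller than the optimal ratio in one dimension.

Choosing sizes by a binary search against the algorithm is an established technique~\cite{Blitz96,BCKK04,FK15}. Balogh, B\'ek\'esi, D\'osa, Epstein and Levin~\cite{BBDEL20,BBDEL19} developed it much further. In particular, they make the first item of each bin slightly larger than the others, and they end a batch when a weighted count reaches a target. We use both devices. We apply them to single lines and layers of a bin, so that a gain in the widths multiplies a separate gain in the heights.

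\paragraph{\bf Organization of Paper}
Section 2 contains two tools. Section 3 proves Theorem~\ref{th:2d}. Sections 4 and 5 prove the two parts of Theorem~\ref{th:rot}, and do not depend on Section 3. Section 6 lists what remains open.

\section{Preliminaries}

\subsection{Narrow and wide lengths}
Both lower bounds generate side lengths in the following way. We maintain numbers $a<b$, initially $a=0$ and $b=1/7$.
\begin{itemize}
\item A new {\em wide} length is $1/2+b$.
\item A new {\em narrow} length is $1/2-\alpha$, where $\alpha=(a+b)/2$. After the item carrying this length has been packed, we declare the item and the length either {\em blocking} or {\em free}. In the first case we set $a:=\alpha$, and in the second case $b:=\alpha$.
\end{itemize}
The algorithm therefore places an item before the declaration is made.

\begin{lemma}\label{le:len}
Generated lengths have the following properties.
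\begin{itemize}
\item[(i)] Narrow lengths lie in $(1/3,1/2)$, and wide lengths lie in $(1/2,2/3)$.
\item[(ii)] A wide length and a narrow length generated later have sum greater than $1$.
\item[(iii)] A blocking length and a wide length generated later have sum greater than $1$.
\item[(iv)] A free length and a wide length generated later have sum at most $1$.
\end{itemize}
\end{lemma}
\begin{proof}
The intervals $(a,b)$ are nonempty and nested, and each $\alpha$ lies in the current one. This gives (i) and (ii). After a blocking declaration we always have $b>a\ge\alpha$, and after a free declaration we always have $b\le\alpha$. This gives (iii) and (iv).
\end{proof}

\subsection{Products of weighting functions}
The next lemma is known~\cite{SS03,FS04}. We include a short proof.

\begin{lemma}\label{le:prod}
Let $g:(0,1]\to[0,\infty)$ satisfy $\sum_t g(x_t)\le G$ for every finite sequence with $\sum_t x_t\le1$. Give an item with sides $x_1,\dots,x_d$ the weight $\prod_i g(x_i)$. Then the items in any one bin have total weight at most $G^d$.
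\end{lemma}
\begin{proof}
For $y\in[0,1]$, let $\Phi(y)$ be the supremum of $\sum_t g(x_t)$ over sequences with sum at most $y$. Then $\Phi$ is nondecreasing, $0\le\Phi\le G$, and $\Phi(y+x)\ge\Phi(y)+g(x)$ whenever $y+x\le 1$. Replace a packed item $\prod_i(y_i,y_i+x_i)$ by the box $\prod_i(\Phi(y_i),\Phi(y_i+x_i))$. The new boxes are disjoint subsets of $[0,G]^d$, and the volume of each is at least the weight of its item.
\end{proof}

\section{A New Lower Bound for Rectangles}

\subsection{Intuitions for the construction}
The classical one-dimensional lower bounds~\cite{Yao80,L80,Vliet92} present batches of increasing size, ending with sizes just above $1/7$, $1/3$ and $1/2$, and may stop after any batch. We use such a sequence for the heights.

The widths give a second gain. If narrow items are followed by wide ones, an optimal packing puts a narrow item beside a wide one. An online algorithm would like to do the same, by leaving room next to its narrow items. We prevent this by declaring the first narrow item on a horizontal line to be blocking. Offline, blocking items can still be put beside each other.

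For very thin items, few blocking declarations are needed, and the widths gain a factor $3/2$. For tall items, about half of the narrow items are blocking, and the gain is $4/3$. The difficulty is that tall items need not be arranged in rows. We deal with this by choosing, in each bin, at most two horizontal lines on which to block.

\subsection{The input}
Fix a deterministic algorithm $A$. Let $M\ge1000$ be an integer, let $\eps=1/M$, and let $N$ be a multiple of 42. Put
\[
h_0=\tfrac1{42}-3\eps,\qquad h_1=\tfrac17+\eps,\qquad h_2=\tfrac13+\eps,\qquad h_3=\tfrac12+\eps,\qquad H=h_0+h_1=\tfrac16-2\eps .
\]
Note that $h_0>1/50$ and $H+h_2+h_3=1$. The width of every item is a newly generated narrow or wide length, and we call the item narrow or wide accordingly. There are four phases.
\begin{description}
\item[Phase 0.] Present $NM^2$ narrow items of height $H/M^2$, called {\em slivers}. Then present $N$ wide items of height $h_0$.
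\item[Phase 1.] Present $N$ wide items of height $h_1$.
\item[Phase $j$, for $j=2,3$.] Present narrow items of height $h_j$ until $B_j+2F_j\ge2N$, where $B_j$ and $F_j$ count the blocking and the free items of this phase. Then present $F_j$ wide items of height $h_j$.
\end{description}
Items of phases 0 and 1 are {\em short}, and the others are {\em tall}. The {\em span} of a packed item is the open interval that it occupies on the vertical axis. Items of one bin whose spans share a point have total width at most 1, so there are at most two of them. It remains to specify the declarations.

\paragraph{\bf Declaring slivers}
Divide the height of each bin into the {\em layers} $[(i-1)\eps,i\eps)$, for $1\le i\le M$. A sliver is blocking if it is the first sliver of its bin whose lower edge lies in that layer. Otherwise it is free.

\paragraph{\bf Windows and probes}
The {\em obstacles} of a bin are its blocking slivers and its short wide items. They are all known at the end of phase 1, and a bin opened later has none. A {\em window} is a maximal open subinterval of $(0,1)$ that meets the span of no obstacle, provided its length exceeds $1/3$. Let $\ell$ be the total length of the windows. We mark certain heights in the bin as {\em probes}, using the first rule that applies.
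\begin{itemize}
\item[(P1)] If the bin is opened in phase 3, its only probe is $1/2$.
\item[(P2)] If $\ell>2/3$, its probes are $1/3$ and $2/3$.
\item[(P3)] If $0<\ell\le2/3$, there is exactly one window, and its midpoint is the only probe.
\item[(P4)] If $\ell=0$, there is no probe.
\end{itemize}

\paragraph{\bf Declaring tall items}
A tall item whose span contains a probe is {\em attached} to the lowest such probe. A tall item whose span contains no probe is a {\em stray}. A tall narrow item is blocking if it is the first item attached to its probe. All other tall narrow items, including narrow strays, are free.

\medskip
Let $L_j$ be the list presented up to the end of phase $j$, and let $A_j=A(L_j)$.

\subsection{The offline cost}
\begin{lemma}\label{le:opt}
We have $\OPT(L_j)\le c_jN+\eps A_0+2$, where $(c_0,c_1,c_2,c_3)=(\frac2{21},\frac16,\frac12,1)$. Moreover, $N/50\le\OPT(L_0)\le N$.
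\end{lemma}
\begin{proof}
There are at most $MA_0$ blocking slivers, and $6M^2$ slivers can be stacked in a column of height 1. So the blocking slivers fit into $\eps A_0+1$ bins of their own. We now pack the other items.

For $L_0$, the wide items form $N/42$ columns, and the free slivers form at most $N/6$ columns. By Lemma~\ref{le:len}(iv), each wide column fits beside a sliver column. The remaining sliver columns go in pairs. This takes at most $\frac12(\frac N{42}+\frac N6)=\frac{2N}{21}$ bins.

For the other lists, form $N$ {\em blocks} of width 1 and height $H$. A block holds a wide item of height $h_0$ on top of one of height $h_1$, beside a column of at most $M^2$ free slivers. The items of phase $j\in\{2,3\}$ are put into {\em rows} of height $h_j$. A row holds either one free and one wide item, or up to two blocking items. Since $B_j+2F_j\le2N+1$, at most $N+1$ rows are needed for each phase. A bin can hold six blocks, or two blocks and two rows of height $h_2$, or one block and one row of each height. This gives the bounds for $L_1$, $L_2$ and $L_3$.

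Finally, a bin holds at most 50 wide items of $L_0$, and it can hold one of them with any $M^2$ slivers stacked above it.
\end{proof}

\subsection{Bounding the total weight in a single bin}
We follow the usual dual approach~\cite{Vliet92,BBG12}, bounding the weight of a bin in terms of the phase in which it is opened. The weights are as follows.
\[
\begin{array}{|l|c||l|c|}
\hline
\mbox{short item}&\mbox{weight}&\mbox{tall item}&\mbox{weight}\\ \hline
\mbox{sliver}&\frac{21}2\cdot H/M^2&\mbox{blocking}&4\\
\mbox{wide, height }h_0&21h_0&\mbox{free}&2\\
\mbox{wide, height }h_1&3&\mbox{wide}&6\\ \hline
\end{array}
\]
Phase $j\in\{2,3\}$ has total weight $4B_j+2F_j+6F_j\ge8N$. Hence the weight of $L_3$ is at least
\begin{equation}\label{eq:total}
\Big(\tfrac{21}2H+21h_0+3+16\Big)N=\Big(\tfrac{85}4-84\eps\Big)N .
\end{equation}
All bins in the next three lemmas are bins of $A$ after it has packed $L_3$.

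\begin{lemma}\label{le:probe}
The items attached to one probe have total weight at most $6$. Every stray is narrow, and lies in a bin that was opened in phase $0$ and falls under (P3) or (P4).
\end{lemma}
\begin{proof}
At most two items are attached to a probe, and one item weighs at most 6. Suppose there are two. The first cannot be wide, by Lemma~\ref{le:len}(i) and (ii). So it is narrow, and therefore blocking. By Lemma~\ref{le:len}(iii) the second is narrow as well, and it is free. Their weight is $4+2$.

Under (P1), all items of the bin have height above $1/2$, so every span contains $1/2$. Under (P2), every tall span contains $1/3$ or $2/3$. Neither case has strays. Now consider (P3) and (P4). A tall span that meets the span of no obstacle lies in a window. It then contains the midpoint, since its length exceeds $1/3\ge\ell/2$. So the span of a stray meets the span of an obstacle. By Lemma~\ref{le:len}(i)--(iii), this is possible only if the stray is narrow and the obstacle is a sliver.
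\end{proof}

\begin{lemma}\label{le:late}
A bin opened in phase $1$, $2$ or $3$ has weight at most $18$, $12$ or $6$, respectively.
\end{lemma}
\begin{proof}
These bins have no strays. A bin opened in phase 3 has one probe, and a bin opened in phase 2 has two. Neither contains short items. In a bin opened in phase 1, all short items are wide and have height $h_1>1/7$. Their spans are disjoint from each other and from the windows. Under (P2), (P3) and (P4) there are thus at most 2, 4 and 6 of them, while the number of probes is 2, 1 and 0. In each case the weight is at most 18.
\end{proof}

\begin{lemma}\label{le:early}
A bin opened in phase $0$ has weight at most $21+O(\eps)$, where the implied constant is absolute.
\end{lemma}
\begin{proof}
Let $W$ be the union of the windows. Spread the weight of each short item uniformly over its span. The density is $21/2$ for a sliver and at most 21 for a wide item. In addition, for each stray, place a {\em charge} of density $21/2$ on the part of its span outside $W$. The total density at any height is at most 42.

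Call a height {\em bad} if it is within $2\eps$ of an endpoint of a window or of the span of a short wide item. There are at most two windows and at most 50 short wide items, so the bad heights have measure $O(\eps)$.

Suppose that $y$ is not bad and lies in the span of a sliver. The blocking sliver of the same layer has its whole span within $2\eps$ of $y$. If $y$ were in a window, or in the span of a short wide item, that interval would contain the span of this blocking sliver. The first is excluded by the definition of a window, and the second by Lemma~\ref{le:len}(iii).

It follows that the density is 0 at every height in $W$ that is not bad. At a height outside $W$ that is not bad, there are two possibilities. If a short wide item is present, then no sliver is present, and by Lemma~\ref{le:len}(ii) no stray is present either. Otherwise at most two narrow items contribute. In both cases the density is at most 21. Therefore
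\begin{equation}\label{eq:density}
\mbox{weight of the short items}+\mbox{total charge}\ \le\ 21(1-\ell)+O(\eps).
\end{equation}
A stray has weight 2. If its span misses $W$, its charge exceeds $7/2$ and covers its weight. We distinguish three cases.

Case (P2). There are no strays, and $\ell>2/3$. The weight is at most $7+12+O(\eps)$.

Case (P4). There are no probes, and every stray is covered by its charge. The weight is at most $21+O(\eps)$.

Case (P3). Consider a stray whose span meets the window. The span avoids the midpoint, so it meets the window in length at most $\ell/2$. It is longer than $\ell/2$, so it contains an endpoint of the window. Hence there are at most four such strays. For each of them, the weight exceeds the charge by at most
\[
2-\frac{21}2\Big(\frac13-\frac\ell2\Big)=\frac{21\ell}4-\frac32 ,
\]
which is positive because $\ell>1/3$. Adding the items attached to the probe, we get from (\ref{eq:density}) a total weight of at most
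\[
21(1-\ell)+4\Big(\frac{21\ell}4-\frac32\Big)+6+O(\eps)=21+O(\eps).
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2d}]
We may assume that $R_A^\infty$ is finite. Put $\rho=R_A^\infty+\eps$. By Lemma~\ref{le:opt}, for large $N$ we have $A_j\le\rho\,\OPT(L_j)$ for all $j$. In particular $A_0\le\rho N$, and so $A_j\le\rho(c_jN+\eps\rho N+2)$. By (\ref{eq:total}) and Lemmas~\ref{le:late} and~\ref{le:early},
\begin{eqnarray*}
\Big(\tfrac{85}4-84\eps\Big)N&\le&(21+O(\eps))A_0+18(A_1-A_0)+12(A_2-A_1)+6(A_3-A_2)\\
&=&(3+O(\eps))A_0+6(A_1+A_2+A_3).
\end{eqnarray*}
We have $3c_0+6(c_1+c_2+c_3)=72/7$. Dividing by $N$, and letting first $N\to\infty$ and then $\eps\to0$, we obtain $85/4\le(72/7)R_A^\infty$. That is, $R_A^\infty\ge595/288$.
\end{proof}

\section{The Lower Bound with Rotations}
We now give every item one very thin side, so that blocking costs the offline packing almost nothing. The declarations are random and do not depend on the algorithm.

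\subsection{The input}
Let $n=d-1$. Since $\sum_{q=0}^n\binom nq2^{-q}=(3/2)^n$, we can fix $q$ such that $T=\binom nq$ satisfies
\begin{equation}\label{eq:q}
T\,2^{-q}\ge(3/2)^{d-1}/d .
\end{equation}
Let $\eps=1/M$ for an integer $M\ge3$, and let $\gamma=\eps/T$. Starting from $\delta_T=1$, define for $t=T,T-1,\dots,1$
\[
h_t=\frac{\eps\gamma\,\delta_t}{T\,d\,3^n},\qquad \delta_{t-1}=\frac{\eps h_t}2 .
\]
These numbers are reciprocals of integers. They increase with $t$, and $h_t<\min\{\delta_t,1/3\}$.

Let $N$ be a positive integer. The input $L$ has $T$ phases. At the start of phase $t$ we generate one wide length $w_t$. We then present $N/h_t$ items, generating a new narrow length for each. An item has $q$ sides equal to its narrow length, $n-q$ sides equal to $w_t$, and one {\em thin} side equal to $h_t$, its {\em thickness}. Each item is declared blocking with probability $\gamma$, independently, and is free otherwise. The total thickness of $L$ is $TN$.

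\begin{lemma}\label{le:optrot}
$\E[\OPT(L)]\le(1+\eps)N+T$.
\end{lemma}
\begin{proof}
Assign distinct $q$-element sets $S_1,\dots,S_T\subseteq\{1,\dots,n\}$ to the phases. Orient a free item of phase $t$ with its narrow sides along the axes in $S_t$ and its thin side along axis $d$. Push it against the face $x_i=1$ for $i\in S_t$, and against the face $x_i=0$ for the other $i\le n$. Along axis $d$, stack up to $1/h_t$ such items in each of $N$ bins.

All phases can use the same $N$ bins. Indeed, if $s<t$, there is an axis $i\in S_s\setminus S_t$. On this axis an item of phase $s$ occupies $(1-x,1)$ for a free length $x$, and an item of phase $t$ occupies $(0,w_t)$. These intervals are disjoint by Lemma~\ref{le:len}(iv).

The blocking items of phase $t$ are stacked in separate bins, $1/h_t$ to a bin. In expectation this takes at most $\gamma N+1$ bins for each phase.
\end{proof}

\subsection{Bounding the total thickness in a single bin}
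Fix an online algorithm $A$. Expectations are taken over the declarations and the random choices of $A$. For a packed item, the {\em thin axis} is the axis along which its thin side lies, and the {\em thin interval} is its projection on that axis. Its {\em signature} is a word in $\{0,1,*\}^n$, indexed by the other axes. The letter is $*$ for a wide side. For a narrow side, it is 0 if the midpoint of the projection is below $1/2$, and 1 otherwise.

The {\em label} of an item of phase $t$ consists of $t$, its bin, its thin axis, its signature, and the integer $\lfloor y/\delta_t\rfloor$, where $y$ is the lower end of its thin interval. An item is {\em protected} if some earlier blocking item has the same label, and {\em exposed} otherwise.

\begin{lemma}\label{le:exposed}
The expected total thickness of the exposed items is at most $\eps\,\E[A(L)]$.
\end{lemma}
\begin{proof}
Let $X_t$ be the number of exposed items of phase $t$. Whether an item is exposed is determined before its declaration is drawn. So the expected number of items of phase $t$ that are both exposed and blocking is $\gamma\,\E[X_t]$. Each label has at most one such item, and each bin has at most $d\,3^n/\delta_t$ labels for phase $t$. Therefore
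\[
h_t\,\E[X_t]\le\frac{h_t\,d\,3^n}{\gamma\,\delta_t}\,\E[A(L)]=\frac\eps T\,\E[A(L)] .
\]
Summing over $t$ proves the lemma.
\end{proof}

\begin{lemma}\label{le:protected}
The protected items in one bin have total thickness at most $d\,2^q/(1-2\eps)$.
\end{lemma}
\begin{proof}
The {\em core} of an item of phase $t$ is its thin interval with length $\eps h_t$ removed from each end. Fix an axis $i$ and a point $z\in[0,1]$. Consider the protected items of the bin that have thin axis $i$ and whose cores contain $z$. We show that there are at most $2^q$ of them. Integrating over $z$ and summing over $i$ then gives the lemma.

Let $u$ and $v$ be two of these items, from phases $s\le t$. If $s=t$, put $u'=u$. If $s<t$, let $u'$ be a blocking item with the same label as $u$. In the latter case, the thin interval of $u'$ lies within distance $\delta_s+h_s\le2\delta_{t-1}=\eps h_t$ of $z$, and hence inside the thin interval of $v$. In both cases, $u'$ has the signature of $u$ and overlaps $v$ along axis $i$.

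So the projections of $u'$ and $v$ are disjoint on some other axis $j$, and their sides along $j$ have sum at most 1. These sides cannot both be wide. If the side of $u'$ were wide and that of $v$ narrow, the sum would exceed 1 by Lemma~\ref{le:len}(ii). If the side of $u'$ were narrow and that of $v$ wide, the sum would exceed 1 by Lemma~\ref{le:len}(ii) when $s=t$, and by Lemma~\ref{le:len}(iii) when $s<t$. Thus both sides are narrow. Two disjoint subintervals of $[0,1]$ that are longer than $1/3$ have their midpoints on opposite sides of $1/2$. Hence, in position $j$, one of the two signatures has 0 and the other has 1.

Regard a signature as the set of $2^{n-q}$ points of $\{0,1\}^n$ obtained by filling in its stars. We have shown that these sets are pairwise disjoint, so there are at most $2^q$ items.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rot}(a)]
By Lemmas~\ref{le:exposed} and~\ref{le:protected},
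\[
TN\le\Big(\eps+\frac{d\,2^q}{1-2\eps}\Big)\E[A(L)] .
\]
Every possible list $L$ has volume at least $3^{-n}N$. So if $R_A^\infty$ is finite and $N$ is large, then $\E[A(L)]\le(R_A^\infty+\eps)\,\E[\OPT(L)]$. Apply Lemma~\ref{le:optrot}, and let $N\to\infty$ and then $\eps\to0$. This gives $R_A^\infty\ge T2^{-q}/d$, and (\ref{eq:q}) completes the proof.
\end{proof}

\section{A Matching Algorithm and Its Analysis}
With rotations, an item is determined by the multiset of its sides. After rounding to a fixed number of lengths there are only polynomially many such multisets, so we can afford to pack each of them separately. We show that rounding loses a factor $3/2$ for each dimension, and that nothing else loses more than a polynomial factor.

\subsection{Rounding the sides}
Let $\mathcal F$ be the set of numbers in $(0,1]$ of the form $j\,2^{-i}$, with integers $i$ and $8\le j\le15$. Let $\Sigma=\mathcal F\cap(1/32,1]$, a set of 40 lengths. For $x\in(0,1]$, let $\bar x$ be the smallest element of $\mathcal F$ that is at least $x$. Then $\bar x\le\frac98x$.

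Let $s(x)\in\Sigma$ be obtained by doubling $\bar x$ until it exceeds $1/32$, and put $\kappa(x)=\bar x/s(x)$. Thus either $s(x)=\bar x$, or $\bar x\le1/32<s(x)\le1/16$.

A {\em pattern} is a multiset of elements of $\Sigma$ with sum at most 1. A function $f:\Sigma\to[0,1]$ is {\em dual feasible} if its values sum to at most 1 on every pattern. We associate with it the weighting function
\[
\hat f(x)=\kappa(x)\,f(s(x)),\qquad 0<x\le1 .
\]

\begin{lemma}\label{le:round}
If $f$ is dual feasible and $\sum_t x_t\le1$, then $\sum_t\hat f(x_t)\le3/2$.
\end{lemma}
\begin{proof}
Dual feasibility gives $f(s)\le1/\lfloor1/s\rfloor$. Hence $\hat f(x)\le1$ for all $x$, and $\hat f(x)\le1/2$ for $x\le1/2$. If $x<1/6$, then $s(x)\le3/16<1/5$. In that case $f(s(x))\le\frac65s(x)$, and so $\hat f(x)\le\frac65\bar x\le\frac{27}{20}x$.

We next show that
\begin{equation}\label{eq:slack}
\sum_t x_t\le5/6\quad\mbox{implies}\quad\sum_t\hat f(x_t)\le1 .
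\end{equation}
Here the rounded terms have sum at most $15/16$. Let $\sigma$ be the sum of the rounded terms that are at most $1/32$, and let $s^*$ maximize $f(s)/s$ over $\Sigma\cap(1/32,1/16]$. These terms have total weight at most $\sigma f(s^*)/s^*$. Replace them by $\lceil\sigma/s^*\rceil$ copies of $s^*$. The weight does not decrease, and the sum grows by less than $1/16$. The result is a pattern, which proves (\ref{eq:slack}).

Now suppose that $\sum_t x_t\le1$. If some term lies in $[1/6,1/2]$, it has weight at most $1/2$, and (\ref{eq:slack}) applies to the rest. Otherwise all terms but at most one are below $1/6$. Remove these small terms one at a time, until the removed sum reaches $1/6$ or none is left. The removed sum is below $1/3$, so its weight is at most $9/20$. What remains has sum at most $5/6$ or consists of at most one term. In either case its weight is at most 1.
\end{proof}

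\subsection{Packing copies of one shape}
A {\em shape} is a multiset of $d$ elements of $\mathcal F$. A box has this shape if these are its side lengths, in any order. A shape is {\em basic} if all its elements belong to $\Sigma$. There are at most $(d+1)^{40}$ basic shapes.

A {\em grid} is obtained by choosing a pattern for each axis, and cutting that axis into consecutive pieces with the lengths of the pattern. Any remainder is unused. A {\em cell} is a product of pieces, one from each axis. For a basic shape $\tau$, fix a grid $G_\tau$ with as many cells of shape $\tau$ as possible, and let $m(\tau)$ be their number.

The next lemma shows that the upper bound on $m(\tau)$ given by a single dual feasible function is tight up to a polynomial factor. Its proof combines the method of types~\cite{CT06} with a duality argument familiar from the entropy of convex corners~\cite{CKLMS90}.

\begin{lemma}\label{le:grid}
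For every basic shape $\tau=\{s_1,\dots,s_d\}$ there is a dual feasible function $f_\tau$ with
\[
m(\tau)\prod_{i=1}^d f_\tau(s_i)\ge(d+1)^{-40}.
\]
\end{lemma}
\begin{proof}
Let $\Sigma'$ be the set of lengths occurring in $\tau$, and let $n_s$ be the multiplicity of $s\in\Sigma'$. Consider the finitely many patterns $P$ over $\Sigma'$, and write $P(s)$ for the multiplicity of $s$ in $P$. Let $f:\Sigma'\to[0,1]$ maximize $\sum_s(n_s/d)\log f(s)$ subject to $\sum_sP(s)f(s)\le1$ for all $P$. Then $f$ is positive, and its extension by zero to $\Sigma$ is dual feasible. We take this extension as $f_\tau$.

The constraints are linear, so the Karush--Kuhn--Tucker conditions hold. They give multipliers $\lambda_P\ge0$, nonzero only when $\sum_sP(s)f(s)=1$, such that
\begin{equation}\label{eq:kkt}
\frac{n_s}d=\sum_P\lambda_P\,P(s)f(s)\qquad\mbox{for all }s\in\Sigma'.
\end{equation}
Summing over $s$ shows that $\sum_P\lambda_P=1$.

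Independently for each axis, choose a pattern $P$ with probability $\lambda_P$. Then choose one of its pieces, taking each piece of length $s$ with probability $f(s)$. This produces a random grid and a random cell in it. By (\ref{eq:kkt}), the sides of the cell are independent, and each equals $s$ with probability $n_s/d$.

The most likely shape of the cell is $\tau$. Indeed, the probability of the shape with multiplicities $(k_s)$, divided by the probability of $\tau$, is $\prod_s n_s!\,n_s^{\,k_s-n_s}/k_s!$, and each factor is at most 1. So the cell has shape $\tau$ with probability at least $(d+1)^{-40}$. Fix a grid for which the conditional probability is at least as large. In this grid, each cell of shape $\tau$ is chosen with probability exactly $\prod_if(s_i)$, and there are at most $m(\tau)$ such cells.
\end{proof}

\subsection{The algorithm}
For fixed $d$, the grids $G_\tau$ form a finite table, which can be computed by exhaustive search. Small sides are handled by repeated halving, as in~\cite{CR89,ES05}. The {\em parent} of a shape that is not basic is obtained by doubling one of its smallest elements. We reserve boxes, called {\em slots}, by the following procedure.

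\medskip\noindent{\bf GetSlot}$(\pi)$, for a shape $\pi$:
\begin{enumerate}
\item If $\pi$ is basic, return an unused cell of shape $\pi$ from the current bin for $\pi$. If there is none, first open a new bin for $\pi$ with the grid $G_\pi$.
\item Otherwise, if a spare slot of shape $\pi$ exists, return it. It is no longer spare.
\item Otherwise, call GetSlot for the parent of $\pi$. Cut the returned box into two halves of shape $\pi$. Return one half and keep the other as a spare slot.
\end{enumerate}
When an item $p$ with sides $x_1,\dots,x_d$ arrives, the algorithm calls GetSlot$(\{\bar x_1,\dots,\bar x_d\})$. It rotates $p$ to match the returned slot and places it there.

The slot of $p$ lies in a cell of the basic shape $\tau(p)=\{s(x_1),\dots,s(x_d)\}$, and takes the fraction $\kappa(p)=\prod_i\kappa(x_i)$ of its volume.

\begin{proof}[Proof of Theorem~\ref{th:rot}(b)]
Fix a list $L$ and a basic shape $\tau$, and let $L_\tau$ consist of the items with $\tau(p)=\tau$. Every used cell of shape $\tau$ is partitioned into slots of items and spare slots. There is at most one spare slot of each shape, and the shapes that occur here arise from $\tau$ by halving sides. So the spare slots have the volume of at most $(1+\frac12+\frac14+\cdots)^d=2^d$ cells. The number of bins opened for $\tau$ is therefore at most
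\[
\sum_{p\in L_\tau}\frac{\kappa(p)}{m(\tau)}+2^d+1 .
\]
By Lemma~\ref{le:grid}, an item $p\in L_\tau$ with sides $x_1,\dots,x_d$ satisfies
\[
\frac{\kappa(p)}{m(\tau)}\le(d+1)^{40}\prod_{i=1}^d\hat f_\tau(x_i).
\]
The product does not change when $p$ is rotated. By Lemmas~\ref{le:prod} and~\ref{le:round}, its sum over the items in any bin of an optimal packing is at most $(3/2)^d$. Hence at most $(d+1)^{40}(3/2)^d\,\OPT(L)+2^d+1$ bins are opened for $\tau$. Summing over the basic shapes gives
\[
A(L)\le(d+1)^{80}(3/2)^d\,\OPT(L)+(d+1)^{40}(2^d+1).
\]
\end{proof}

\section{Concluding Remarks}
The exact ratio for oriented rectangles is still unknown. Our proof of Theorem~\ref{th:2d} looks at the position of each tall item before declaring it, so it does not cover randomized algorithms.

We have not optimized the polynomial factors in Theorem~\ref{th:rot}, and our upper bound is below $T_\infty^d$ only for large $d$. The lower bound carries over to oriented boxes, since the items can be presented in the orientation used in Lemma~\ref{le:optrot}. The algorithm does not carry over, because it fills one grid with many orientations of the same shape. We leave open whether the base is $3/2$ for oriented boxes as well.

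\end{document}
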